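\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{The supercooled Stefan problem: uniqueness, branching and absence of jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of the supercooled Stefan problem in any dimension, with bounded initial temperature and an arbitrary bounded initial domain. A solution is unique if and only if the volume of the domain equals the total supercooling. Otherwise every solution branches at every time. For any data, at most one solution has a continuous front without nucleation. We also show that no weak solution jumps: the time derivative of the temperature is locally integrable, and the volume of the liquid is absolutely continuous in time. I.~C.~Kim and Y.-H.~Kim conjectured the absence of jumps for the solutions generated by their free target optimal stopping problem.
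\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fill a bounded region $E\subset\R^d$ with water at temperature $-\mu\le0$, and surround it by ice. Do these data decide how the water freezes? Can a portion of positive volume freeze in a single instant? We answer both questions for weak solutions of the supercooled Stefan problem
$$
(\eta-\chi_{\{\eta>0\}})_t-\Delta\eta=0\quad\text{in }\R^d\times(0,\infty).\leqno(St_1)
$$
Throughout, $d\ge1$, the initial domain $E$ is bounded and measurable, and $0\le\mu\in L^\infty(\R^d)$ vanishes outside $E$. A weak solution has a lower semicontinuous \emph{freezing time} $s:\R^d\to[0,\infty]$ with $\{\eta>0\}=\{t<s(x)\}$; see Section~\ref{sec:prelim}.

Kim and Kim \cite{KK} obtained global solutions of $(St_1)$ from an optimal Brownian stopping problem with a free target. Their main theorem concerns well-prepared domains $E$, generated from $\mu$ by an obstacle problem. It gives uniqueness once one prescribes the part of the water that never freezes \cite[Theorems 9.3, 9.4 and Corollaries 9.9, 9.10]{KK}. They conjectured that these solutions have no jumps, and proposed to view them as strong solutions. We remove the restriction on $E$ from the uniqueness theory, and prove the conjecture for all weak solutions. In short:

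\medskip
{\it A weak solution is either the only one with its data, or it branches at every time. At most one weak solution has a continuous front without nucleation. No weak solution jumps.}
\medskip

\begin{theorem}[Uniqueness or branching]\label{thm:A}
Let $\eta$ be a weak solution of $(St_1)$ with data $(\mu,E)$. Then $|E|\ge\int\mu$, and the following holds.
\begin{itemize}
\item[(a)] If $|E|=\int\mu$, then $\eta$ is the only weak solution with these data, and it vanishes in finite time.
\item[(b)] If $|E|>\int\mu$, then for every $T\ge0$ there is a weak solution with the same data which agrees with $\eta$ on $(0,T)$, and on no interval $(0,T')$ with $T'>T$.
\end{itemize}
\end{theorem}

So the finite-time vanishing solutions of \cite{KK} are unique among all weak solutions. For all other solvable data there is a continuum of solutions, and uniqueness fails even for short times. The next result gives a uniqueness class for every initial domain.

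Call a weak solution \emph{regular up to time} $T_0\in(0,\infty]$ if
\begin{itemize}
\item $s$ is continuous at every point of $\{s<T_0\}$ (no waiting time);
\item $s$ has no local minimum in $\{0<s<T_0\}$, and $\{s=0\}$ is the closure of its interior (no nucleation).
\end{itemize}
Classical solutions have these properties by Hopf's lemma. The definition also allows singular fronts, changes of topology and extinction.

\begin{theorem}[Uniqueness of regular solutions]\label{thm:B}
Two weak solutions of $(St_1)$ with the same data, both regular up to time $T_0$, agree on $(0,T_0)$.
\end{theorem}

We state the result on jumps for the weighted problem of \cite[Section 5]{KK},
$$
(\eta-\nu\chi_{\{\eta>0\}})_t-\Delta\eta=0,\qquad 0\le\nu\in L^\infty(\R^d).\leqno(St_1)_\nu
$$

\begin{theorem}[Weak solutions are strong]\label{thm:C}
Suppose that $\nu$ takes only countably many values, and let $\eta$ be any weak solution of $(St_1)_\nu$. Then
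\begin{itemize}
\item[(a)] $\eta(x,t)\to0$ as $t\uparrow s(x)$, for a.e.\ $x$ with $0<s(x)<\infty$;
\item[(b)] $\eta_t\in L^1_{loc}(\R^d\times(0,\infty))$;
\item[(c)] $\int_{\{s\in N\}}\nu\,dx=0$ for every Lebesgue null set $N\subset(0,\infty)$.
\end{itemize}
In particular, for $(St_1)$ we have $|\{s=t\}|=0$ for every $t>0$, and $t\mapsto|\{\eta(\cdot,t)>0\}|$ is absolutely continuous on $[0,\infty)$.
\end{theorem}

This covers both classes of solutions in \cite[Theorems 9.3 and 9.4]{KK}. For their optimal stopping times, (c) says that the law has a density.

The exceptional set in (a) cannot be bounded in dimension. Indeed, \cite{CKM} constructs solutions in which a closed null set of dimension $d$ freezes at one instant while still at nonzero temperature. Some restriction on $\nu$ is also needed. If we cut off a solution of $(St_1)$ at a time $t_0$, and put $\nu=\eta(\cdot,t_0)$ on $\{s>t_0\}$ and $\nu=1$ elsewhere, we get a solution of $(St_1)_\nu$ with a jump.

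\subsection{The connection with earlier work}

Choi, Kim and Kim \cite{CKK} proved existence for a large class of prescribed domains, assuming that $\mu$ can be diffused inside $E$ to a density at most $1-\delta$. Under that assumption, and if $|\{\mu=1\}|=0$, Chu, Kim and Munoz \cite{CKM} produced many solutions by freezing null sets. They do so at all sufficiently late times, and at all times when the supercooling is subcritical. Theorem~\ref{thm:A}(b) needs none of these assumptions and reaches every time. Restarting a solution at a given time is the idea of their gluing principle. Theorem~\ref{thm:A}(a) adds only a mass balance to the uniqueness statement of \cite{KK}.

In one dimension, uniqueness of physical solutions is studied in \cite{DNS,Mun}. Those solutions may jump by a separate rule, and are then not weak solutions in our sense. We know of no earlier result like Theorem~\ref{thm:B} in higher dimensions. Its proof combines the time integration of DiBenedetto and Friedman \cite{DF} with unique continuation for harmonic functions.

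The closest result to Theorem~\ref{thm:C} is due to Engelstein, Kim and Munoz \cite{EKM}. They study $w_t-\Delta w=-\chi_{\{w>0\}}$, which describes $(St_1)$ near interior points of the transition zone $\{0<s<\infty\}$. For nontrivial solutions of this equation in all of $\R^d$, including those of \cite[Theorem 9.3]{KK}, they exclude jumps by a frequency formula. For a general weak solution, the right-hand side carries the indicator of a merely measurable set, and that formula is not available.

Our proof of Theorem~\ref{thm:C} has two parts. If (a) fails, then at some point the temperature equals its critical value to infinite order (Section~\ref{sec:flat}). This uses a Remez inequality on graphs (Section~\ref{sec:remez}), proved by an induction on the doubling index in the spirit of Logunov and Malinnikova \cite{LM}. We then rule out such a point by touching the ice with a heat ball (Section~\ref{sec:heat}). The Gaussian weights used there are those of parabolic unique continuation \cite{Poon,EF}.

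\subsection{Remarks on future work}

We do not decide whether continuity of $s$ can be dropped from Theorem~\ref{thm:B} when $d\ge2$. Nor do we know whether Theorem~\ref{thm:C} holds for all real analytic weights.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{itemize}
\item $H_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $P_tf=H_t*f$. The factor $\frac12$ in front of $\Delta$ in \cite{KK} is removed by rescaling time.
\item $A\ge1$ is an upper bound for $\mu$ and $\nu$, and $u:=1-\eta$.
\item $C$ and $c$ are positive constants that may change from line to line.
\end{itemize}

\subsection{Weak solutions and the freezing time}

\begin{definition}
A function $0\le\eta\in L^1(\R^d\times(0,\infty))$ is a \emph{weak solution} of $(St_1)_\nu$ with data $(\mu,E)$ if, up to null sets, the sets $\{\eta(\cdot,t)>0\}$ are nonincreasing in $t$ with union $E$, and
$$
\iint\big[(\eta-\nu\chi_{\{\eta>0\}})\varphi_t+\eta\Delta\varphi\big]\,dx\,dt+\int(\mu-\nu\chi_E)\varphi(x,0)\,dx=0
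$$
for all $\varphi\in C_c^\infty(\R^d\times[0,\infty))$. The case $\nu\equiv1$ is $(St_1)$.
\end{definition}

There is a measurable $\tilde s$ with $\{\eta>0\}=\{t<\tilde s(x)\}$ a.e. The equation says that $\eta_t-\Delta\eta=-\rho$ and $\eta(\cdot,0)=\mu$, where $\rho$ is the image of $\nu\chi_{\{0<\tilde s<\infty\}}dx$ under $x\mapsto(x,\tilde s(x))$. By Duhamel's formula, $\eta(\cdot,t)\le P_t\mu\le A$, and $\eta(\cdot,t)\to\mu$ in $L^1$ as $t\downarrow0$. Comparison with the Dirichlet problem in a large ball shows that $\eta$ decays exponentially in $t$. Define
$$
s(x):=\lim_{r\to0}\operatorname*{ess\,inf}_{B_r(x)}\tilde s .
$$
This function is lower semicontinuous, and $s\le\tilde s$ a.e.

\begin{lemma}\label{lem:basic}
We have $s=\tilde s$ a.e. The solution has a version which is positive and caloric in the open set $\{0<t<s(x)\}$ and zero elsewhere. For $0\le t_1<t_2<\infty$, the function $v=\int_{t_1}^{t_2}\eta\,dt$ is continuous and satisfies
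\begin{equation}\label{eq:lap}
\Delta v=\eta(\cdot,t_2)-\eta(\cdot,t_1)+\nu\chi_{\{t_1<s\le t_2\}},
\end{equation}
where $\eta(\cdot,0)=\mu$. Moreover, with $C_0=C_0(d,A)$,
\begin{equation}\label{eq:opaque}
\int_{t_1}^{t_2}\eta(x,t)\,dt\le C_0|x-y|^2\quad\text{for all }x,\text{ whenever }s(y)\le t_1 .
\end{equation}
\end{lemma}

\begin{proof}
The identity \eqref{eq:lap}, with $\tilde s$ in place of $s$, holds for a.e.\ $t_1,t_2$. Hence $|\Delta v|\le2A$ for all $t_1,t_2$, and $v$ has a continuous version. Since $v\le A(\tilde s-t_1)_+$ a.e., this version vanishes on $\{s\le t_1\}$. As $v>0$ a.e.\ on $\{\tilde s>t_1\}$, we get $s=\tilde s$ a.e.

The measure $\rho$ vanishes in $\{t<s(x)\}$. So $\eta$ is caloric there, and positive by the strong maximum principle. Set $\eta=0$ elsewhere. Then $t\mapsto\eta(\cdot,t)$ is right continuous in $L^1$, which gives \eqref{eq:lap} for all $t_1,t_2$. Splitting the time integral just below $s(x)$ and at $s(x)$ shows that the continuous version of $v$ is the pointwise integral.

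If $s(y)\le t_1$, then $v(y)=0$. With $r=|x-y|$, the mean value inequalities give
$$
v(x)\le\frac1{|B_r|}\int_{B_r(x)}v+Cr^2\le\frac{2^d}{|B_{2r}|}\int_{B_{2r}(y)}v+Cr^2\le C_0r^2 .\qedhere
$$
\end{proof}

We always use this version of $\eta$. Since $\eta$ is a subsolution, at every point we have
\begin{equation}\label{eq:super}
u(\cdot,t)\ge P_{t-t'}u(\cdot,t')\qquad(0\le t'<t).
\end{equation}
The equation and the constants $A,C_0$ are unchanged by parabolic rescaling.

\subsection{Two estimates}

The first estimate says that a single frozen point is felt at every distance.

\begin{lemma}\label{lem:lower}
Let $s(y)\le t_1$, $\sigma>0$ and $r^2=\sigma/4C_0$. Let $G\ge0$ satisfy $G(\cdot,t)\ge P_{t-t'}G(\cdot,t')$ for $t_1<t'<t\le t_1+\sigma$. Assume that $G\ge u-\frac14$ a.e.\ in $B_r(y)\times(t_1,t_1+\frac\sigma2)$. Then, with $c_0=c_0(d,A)$,
$$
G(x,t)\ge c_0e^{-2|x-y|^2/\sigma}\qquad\text{for all }x\text{ and }t_1+\tfrac34\sigma\le t\le t_1+\sigma .
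$$
\end{lemma}

\begin{proof}
By \eqref{eq:opaque}, the mean of $\eta$ over the cylinder is at most $\frac12$. So $\int_{B_r(y)}G(\cdot,t')\ge|B_r|/4$ for some $t'\in(t_1,t_1+\frac\sigma2)$. Since $\frac\sigma4\le t-t'\le\sigma$, we have $H_{t-t'}(x-x')\ge c\sigma^{-d/2}e^{-2|x-y|^2/\sigma}$ for $x'\in B_r(y)$.
\end{proof}

The second is a one-sided bound on $\eta_t$. For the obstacle problem with constant right-hand side, compare \cite{FRS,EKM}.

\begin{lemma}\label{lem:semi}
For each $t_1>0$ there is $C$ such that $\eta_t\le C$ in $\{t_1<t<s(x)\}$.
\end{lemma}

\begin{proof}
Fix $h>0$ and put
$$
v(t)=\int_t^{t+h}\eta,\qquad V(t)=\int_t^{t+h}v,\qquad Q(t)=V_t=v(t+h)-v(t).
$$
By \eqref{eq:lap}, $(\partial_t-\Delta)v=-\nu\chi_{\{t<s\le t+h\}}$. Thus $V$ is a subsolution, which means $Q\le\Delta V$. Since $0\le V\le Ah^2$ and $V$ has bounded support in $x$, the energy inequality gives $\iint|\nabla V|^2\le Ch^4$.

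Where $Q>0$ we have $s>t+h$, and so $(\partial_t-\Delta)Q\le0$. Hence $Q_+$ is a subsolution, and $\iint t^2|\nabla Q_+|^2\le\iint tQ_+^2<\infty$. Therefore
$$
\iint tQ_+^2\le\iint tQ_+\Delta V=-\iint t\nabla Q_+\cdot\nabla V\le Ch^2\Big(\iint tQ_+^2\Big)^{1/2}.
$$
The $L^2$--$L^\infty$ estimate for subsolutions now gives $Q\le Ch^2$ for $t\ge t_1$. Finally, $Q/h^2\to\eta_t$ in $\{t<s(x)\}$ as $h\to0$.
\end{proof}

\section{Uniqueness and branching}\label{sec:unique}

In this section $\nu\equiv1$. Let $K=\{s=\infty\}$ and $w(x,t)=\int_t^\infty\eta(x,t')\,dt'$. By Lemma~\ref{lem:basic}, $w$ is continuous, $\{w>0\}=\{t<s(x)\}$, and
\begin{equation}\label{eq:w}
\Delta w(\cdot,t)=\chi_{\{t<s<\infty\}}-\eta(\cdot,t),\qquad w_t-\Delta w=-\chi_{K^c}\chi_{\{w>0\}} .
\end{equation}
Integrating the first identity in $x$ gives
\begin{equation}\label{eq:mass}
\int\eta(\cdot,t)=|\{t<s<\infty\}|,\qquad |E|-\int\mu=|K| .
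\end{equation}

\subsection{Critical data}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
By \eqref{eq:mass}, $|E|\ge\int\mu$. In the case of equality, every weak solution has $|K|=0$. Then $w(\cdot,0)$ is the compactly supported solution of $\Delta w=\chi_E-\mu$, and $w_t-\Delta w=-\chi_{\{w>0\}}$. The right-hand side is nonincreasing in $w$, so the energy estimate for a difference of two solutions gives uniqueness.

For large $t$ we have $\eta\le P_t\mu\le\frac12$. Since $\int\eta(\cdot,t)=|\{s>t\}|$, this forces $\eta(\cdot,t)=0$.
\end{proof}

\subsection{Branching}

We use partial balayage in the following form \cite{GuSa,GaSj}. Let $\sigma\ge0$ be a finite measure with compact support. There is a smallest function $\psi\ge0$ with $\sigma+\Delta\psi\le1$. For its lower semicontinuous version, $\Omega=\{\psi>0\}$ is open, and $\sigma+\Delta\psi=\chi_\Omega+\sigma|_{\Omega^c}$. If $\sigma$ is singular with respect to Lebesgue measure, the last term must vanish.

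\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Put $U=\{s>T\}$, $f=\eta(\cdot,T)$ and $w=w(\cdot,T)$. Then $U=\{w>0\}$ and $\Delta w=\chi_{U\setminus K}-f$. By \eqref{eq:mass}, some component $U_1$ of $U$ has $|U_1\cap K|>0$. We will replace $K$ by an open set containing points at which $\eta$ is about to freeze.

\medskip
{\bf Step 1.} \emph{There are $x_n\in U_1$ with $s(x_n)\to T$.} Otherwise $s\ge T'>T$ in $U_1$. Take a ball in $U_1$ that touches $\partial U_1$ at a point $y$, so that $s(y)\le T$. By Hopf's lemma, $\int_T^{T'}\eta\,dt$ grows at least linearly along the radius from $y$. This contradicts \eqref{eq:opaque}.

\medskip
{\bf Step 2.} \emph{Sweeping $\chi_K$ onto a null set.} Let $V$ be a cube or a bounded smooth domain, and let $0\le h\le1$. Let $G_Vh$ solve $-\Delta G=h$ in $V$ with zero boundary values, and extend it by zero. Then $\Delta G_Vh+h\chi_V$ is a nonnegative measure on $\partial V$, of mass $\int_Vh$.

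Choose connected smooth domains $V_n\Subset U_1$ with $x_n\in\partial V_n$ and $|V_n\cap K|>0$. Choose $\epsilon_n>0$ with $\sum\epsilon_n\le1$ and $\epsilon_nG_{V_n}\chi_K\le2^{-n-2}w$ for $n\ge1$. Up to a null set, $U$ is a disjoint union of open dyadic cubes $Q$ with $G_Q1\le w/4$. Define
$$
h=\chi_K\Big(1-\sum_n\epsilon_n\chi_{V_n}\Big),\qquad g=\sum_n\epsilon_nG_{V_n}\chi_K+\sum_QG_Qh .
$$
Then $g$ is continuous, $0\le g\le w/2$, and $\Delta g=\sigma-\chi_K$ for a finite singular measure $\sigma\ge0$. By Hopf's lemma, $\sigma(B_r(x_n))\ge c_nr^{d-1}$ for small $r$.

\medskip
{\bf Step 3.} \emph{The new set $K'$.} Let $\psi$ be the function associated with $\sigma$ by partial balayage, and let $K'=\{\psi>0\}$. The function $w/2-g$ is nonnegative, and
$$
\sigma+\Delta(w/2-g)=\chi_K+\tfrac12\Delta w\le1 .
$$
So $\psi\le w/2-g$, and $K'$ is an open subset of $U$. The function $w'=w-g-\psi$ satisfies
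$$
w/2\le w'\le w,\qquad \Delta w'=m-f,\qquad\text{where } m:=\chi_{U\setminus K'} .
$$
Each $x_n$ belongs to $K'$. Indeed, $\Delta\psi\le1-\sigma$, so the mean of $\psi$ over $\partial B_r(x_n)$ is at most $\psi(x_n)+Cr^2-c_n'r$. This mean is nonnegative, so $\psi(x_n)>0$.

\medskip
{\bf Step 4.} \emph{The new solution.} Let $W$ solve the parabolic obstacle problem
$$
\min\{W_t-\Delta W+m,\,W\}=0\quad(t>T),\qquad W(\cdot,T)=w' .
$$
By the standard theory \cite{Fr}, $W$ is continuous, lies locally in $W^{2,1}_p$ for all $p<\infty$, and solves $W_t-\Delta W=-m\chi_{\{W>0\}}$. Since $\Delta w'\le m$, the comparison principle shows that $W$ is nonincreasing in $t$. In the open set $K'$ it is caloric with positive initial values, so it stays positive there.

Put $\eta'=-W_t\ge0$. Then $\eta'$ is integrable, and
$$
\eta'-\chi_{\{W>0\}}=-\Delta W-\chi_{K'} .
$$
Hence $(\eta'-\chi_{\{W>0\}})_t=\Delta\eta'$, and $\eta'-\chi_{\{W>0\}}$ has the value $f-\chi_U$ at time $T$.

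We claim that $\{\eta'>0\}=\{W>0\}$ a.e. The function $\eta'$ vanishes a.e.\ on $\{W=0\}$ and is caloric in $\{W>0\}$. Suppose that it vanishes at a point $(x,t)$ of the latter set. Let $U_2$ be the component of $U$ containing $x$. By the strong maximum principle, $\eta'$ vanishes on each compact subset of $U_2$ for times close to $T$. So $f=0$ a.e.\ in $U_2$. But then $w$ is subharmonic and positive in $U_2$ and zero on $\partial U_2$, which is impossible.

Thus $\eta$ for $t<T$, followed by $\eta'$ for $t>T$, is a weak solution with data $(\mu,E)$. It never freezes in $K'$. Given $T'>T$, pick $n$ with $s(x_n)<T'$. The set $\{s<T'\}$ has positive measure in each neighbourhood of $x_n$, hence in $K'$. So the two solutions differ on $(T,T')$.
\end{proof}

\begin{remark}
We may add a dense subset of $U_1$ to the sequence $(x_n)$. Then the transition zone of the new solution is nowhere dense in $U_1$. Theorem~\ref{thm:C} applies to such solutions, although the local theory of \cite{EKM} does not.
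\end{remark}

\subsection{Regular solutions}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $T\in[0,T_0]$ be maximal with $\eta_1=\eta_2$ on $(0,T)$, and suppose that $T<T_0$. If $T>0$, let $I^\circ=\{s_1<T\}=\{s_2<T\}$. If $T=0$, let $I^\circ$ be the largest open set that meets $E$ in a null set. By regularity, $I^\circ$ is open, and its closure $I$ equals both $\{s_1\le T\}$ and $\{s_2\le T\}$. It follows that $\eta_1(\cdot,T)=\eta_2(\cdot,T)=:f$.

Fix $T'\in(T,T_0)$. The set $O=\{s_1<T'\}\cap\{s_2<T'\}$ is open and contains $I$. Put $W_i=\int_T^{T'}\eta_i\,dt$. By \eqref{eq:lap}, $\Delta W_i=\chi_{I^c}-f$ in $O$ for both $i$. So $W_1-W_2$ is harmonic in $O$, and it vanishes in $I^\circ$. Let $O'$ be the union of the components of $O$ that meet $I$. Each of them meets $I^\circ$, so $W_1=W_2$ in $O'$.

The complement of $O'$ is compact, and $s_i>T$ on it. By lower semicontinuity, there is $T''\in(T,T')$ with $s_1,s_2>T''$ outside $O'$. For $T<t<T''$ put $v_i=\int_T^t\eta_i$. By \eqref{eq:lap},
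$$
(\partial_t-\Delta)v_i=f-\chi_{\{T<s_i\le t\}} .
$$
If $s_2(x)\le t$, then $x\in O'$ and $v_2(x,t)=W_2(x)=W_1(x)\ge v_1(x,t)$. Therefore $v_1-v_2$ is a subsolution on the set where it is positive. The maximum principle gives $v_1\le v_2$. By symmetry $v_1=v_2$ up to time $T''$, which contradicts the choice of $T$.
\end{proof}

This proof uses the solutions only before time $T_0$. It therefore also applies to solutions that are defined only on $(0,T_0)$.

\section{A Remez inequality on graphs}\label{sec:remez}

A caloric function that is small on a set of positive measure at one time is small nearby; see \cite{AEWZ} and its references. We need a version in which the time depends on the point. In this section $s$ denotes an arbitrary real function on a measurable set $X$. We call it \emph{$\omega$-flat} if
$$
|s(x)|\le\omega\quad\text{and}\quad|s(x)-s(y)|\le\omega|x-y|^2\qquad\text{for all }x,y\in X .
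$$

\begin{lemma}\label{lem:poly}
Given $\lambda>0$, there are $\omega_1\in(0,1)$ and $C_1>1$, depending only on $d$ and $\lambda$, with the following property. Let $q$ be a caloric polynomial of degree at most $n$ in $x$, where $n\ge1$. Let $X\subset[-1,1]^d$ have $|X|\ge\lambda$, and let $s$ be $\omega_1/n$-flat on $X$. Then
$$
|q|\le C_1^n\sup_{x\in X}|q(x,s(x))|\qquad\text{on }[-1,1]^d\times[-\omega_1/n,\omega_1/n].
$$
\end{lemma}

\begin{proof}
Assume $q\not\equiv0$, and set
$$
m_t(x,r)=\log\max\{|q(z,t)|:z\in\C^d,\ |z_i-x_i|\le r\text{ for all }i\}.
$$
The Bernstein inequality gives $m_t(x,Rr)\le m_t(x,r)+n\log R$ for $R\ge1$.

\medskip
{\bf Step 1.} \emph{A fixed time.} Let $Q$ be a cube with centre $x_Q$ and half-side $\ell$, and let $N=m_t(x_Q,4\ell)-m_t(x_Q,2\ell)$. We claim that, for $0<r\le\ell$,
\begin{align}
\int_Q\big(m_t(x_Q,4\ell)-\log|q(x,t)|\big)\,dx&\le C|Q|N,\label{eq:P1}\\
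\int_Q\big(m_t(x,r)-\log|q(x,t)|\big)\,dx&\le C\sqrt{r/\ell}\,|Q|N .\label{eq:P2}
\end{align}
Both integrands are nonnegative. We may take $Q=[-1,1]^d$.

Let $\phi\le0$ be subharmonic in the disc $|z|<4$, and let $S=-\sup_{|z|\le2}\phi$. By the Riesz decomposition, in $|z|\le3$ the function $\phi$ is the logarithmic potential of a positive measure of mass at most $CS$, plus a harmonic function with $C^1$ norm at most $CS$. Since $\int_{-1}^1\log(1+r/|x-\zeta|)\,dx\le C\sqrt r$ for all $\zeta\in\C$, we get
$$
\int_{-1}^1|\phi|\,dx\le CS,\qquad\int_{-1}^1\Big(\sup_{|z-x|\le r}\phi(z)-\phi(x)\Big)dx\le C\sqrt r\,S .
$$
Now take $\phi=\log|q(\cdot,t)|-m_t(0,4)$. Its maximum over discs in some of the variables is again plurisubharmonic. Applying the first bound in each variable in turn gives \eqref{eq:P1}. For \eqref{eq:P2}, replace the point by a disc of radius $r$ in one variable at a time. In each application of the second bound, $S\le|\phi(x)|$ for every $x\in Q$ on the line considered. So each of the $d$ steps costs at most $C\sqrt r\int_Q|\phi|$.

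\medskip
{\bf Step 2.} \emph{Changing the time.} For each $\epsilon>0$ there is $\omega'=\omega'(d,\epsilon)>0$ such that
\begin{equation}\label{eq:P3}
m_{t'}(x,r)\le m_t(x,2r)+\epsilon\qquad\text{if }|t'-t|\le\omega'r^2/n .
\end{equation}
Indeed, $q(z,t')=\mathbb E\,q(z+\sqrt{2(t'-t)}\,\xi,t)$ for a standard Gaussian vector $\xi$. The root is imaginary if $t'<t$. By the Bernstein inequality,
$$
e^{m_{t'}(x,r)-m_t(x,2r)}\le\mathbb E\max\big\{1,\sqrt{2\omega'/n}\,|\xi|\big\}^n\le1+(C\omega')^{n/2}.
$$

\medskip
{\bf Step 3.} \emph{Induction on scales.} Fix an integer $M\ge9$ with $C\sqrt{9/M}\le\frac12$, where $C$ is the constant in \eqref{eq:P2}. Subdivide $Q_0=[-1,1]^d$ repeatedly into $M^d$ equal cubes, keeping only those that meet $X$. For each such cube $Q$, of half-side $\ell$, let $t_Q$ be a value of $s$ on $X\cap Q$, and put
$$
a_Q=m_{t_Q}(x_Q,2\ell),\qquad N_Q=m_{t_Q}(x_Q,4\ell)-a_Q .
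$$
Let $\epsilon\in(0,1]$ be chosen below, and take $\omega_1\le\omega'/(4dM^2)$. If $Q'$ is a child of $Q$, then flatness lets us use \eqref{eq:P3} between $t_Q$ and $t_{Q'}$ at radii $r\ge\ell/M$. For every $x\in Q'$ this gives
$$
a_{Q'}\ge\log|q(x,t_Q)|-\epsilon,\qquad a_{Q'}+N_{Q'}\le m_{t_Q}(x,9\ell/M)+\epsilon .
$$
Let $\mathcal N_k=\sum|Q|N_Q$, summed over generation $k$. By \eqref{eq:P2}, $\mathcal N_{k+1}\le\frac12\mathcal N_k+C\epsilon$. Also $\mathcal N_0\le Cn$. If $Q_k(x)$ is the cube of generation $k$ containing $x$, then \eqref{eq:P1} gives
$$
\int_X\big(a_{Q_k(x)}-a_{Q_{k+1}(x)}\big)\,dx\le C\mathcal N_k+C\epsilon .
$$
Summing, we find in generation $k$ a cube $Q$ with $a_Q\ge a_{Q_0}-C_*(n+k\epsilon)$, where $C_*=C_*(d,\lambda)$.

On the other hand, $m_{t_Q}(0,4)\le a_{Q_0}+n\log4+1$, by \eqref{eq:P3} and the Bernstein inequality. Cauchy's estimate then gives
$$
e^{a_Q}\le\sup_X|q(x,s(x))|+CM^{-k}4^ne^{a_{Q_0}} .
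$$
Take $k=Jn$ and $\epsilon=1/J$, with $J=J(d,\lambda)$ so large that $CM^{-Jn}4^n\le\frac12e^{-2C_*n}$ for all $n\ge1$. We obtain $e^{a_{Q_0}}\le2e^{2C_*n}\sup_X|q(x,s(x))|$. One more use of \eqref{eq:P3} finishes the proof.
\end{proof}

The passage to caloric functions by Taylor expansion is standard; see for instance \cite{WZ}.

\begin{proposition}\label{prop:remez}
There are $\varrho\in(0,\frac1{10})$ and $\alpha,\omega_0,C>0$, depending only on $d$, with the following property. Let $b$ be caloric in $B_{1/2}\times(-\frac12,\frac12)$, with $|b|\le1$, and let $n\ge1$ be real. Let $X\subset B_{\varrho/10}$ have $|X|\ge\frac12|B_{\varrho/10}|$. Suppose that $s$ is $\omega_0/n$-flat on $X$, and that $|b(x,s(x))|\le e^{-n}$ on $X$. Then
$$
|b|\le Ce^{-\alpha n}\quad\text{on }B_\varrho\times[-\omega_0/n,\omega_0/n].
$$
\end{proposition}

\begin{proof}
Take $\omega_1,C_1$ from Lemma~\ref{lem:poly} with $\lambda=\frac12|B_{1/10}|$. For $k\ge1$, let $q$ be the part of the Taylor series of $b$ at the origin of parabolic degree less than $k$. This polynomial is caloric.

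Derivatives of $b$ of parabolic order $i$ are bounded near the origin by $C^{i+1}i!$. Expand first in $t$ and then in $x$. For $|x|\le\varrho$ and $|t|\le\varrho^2/k$, we get
$$
|b-q|\le C(C\varrho)^k\sum_{i\ge0}\frac{k^i}{i!}\le C(C_2\varrho)^k,\qquad C_2=C_2(d).
$$
Fix $\varrho$ small, with $C_1C_2\varrho\le e^{-1}$, and put $\omega_0=\omega_1\varrho^2$. If $k\le n$, Lemma~\ref{lem:poly}, rescaled by $\varrho$, gives $|b|\le C_1^ke^{-n}+Ce^{-k}$ on the required set. Take $k=\lfloor\beta n\rfloor$, where $\beta\in(0,1)$ satisfies $C_1^\beta\le e^{1/2}$. If $\beta n<1$, the claim is trivial.
\end{proof}

\section{Freezing at nonzero temperature produces a flat point}\label{sec:flat}

We return to a weak solution of $(St_1)_\nu$, with $\nu$ as in Theorem~\ref{thm:C}. By Lemma~\ref{lem:semi}, the limit
$$
j(x)=\lim_{t\uparrow s(x)}\eta(x,t)
$$
exists whenever $0<s(x)<\infty$.

\begin{definition}
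Let $0<s(x_0)<\infty$, and move the origin of space-time to $(x_0,s(x_0))$. We call this point \emph{flat} if, for every $N$, all $y$ and all small $\delta>0$,
\begin{equation}\label{eq:flat}
s(y)\ge-C_N|y|^N,\qquad\sup_{|x|\le\delta^{2/5}}|u(x,-\delta)|\le C_N\delta^N .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:flat}
Suppose that $j>0$ on a set of positive measure. Then, after $\eta$ and $\nu$ are multiplied by a suitable positive constant, there is a flat point.
\end{proposition}

We first record an elementary way to improve a quadratic bound.

\begin{lemma}\label{lem:chain}
Let $Z$ be closed, $D=\operatorname{dist}(\cdot,Z)$, $x\in Z$ and $y\in\R^d$. Suppose that $s(x')-s(y')\le L|x'-y'|^2$ whenever $x'\in Z$ and $x',y'\in\overline B_{2|x-y|}(x)$. Then
$$
s(x)-s(y)\le CL\int_{[x,y]}D\,d\mathcal H^1 .
$$
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. Walk along the segment from $z_0=x$ towards $y$, with steps $|z_{i+1}-z_i|=\frac12(D(z_i)+\epsilon)$. Let $z_k$ be the last point before $y$, and let $\pi_i\in Z$ be a point nearest to $z_i$. Apply the hypothesis along $x=\pi_0,\pi_1,\dots,\pi_k,y$. This gives $s(x)-s(y)\le CL\sum_{i\le k}(D(z_i)+\epsilon)^2$.

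For $i<k$, the $i$-th term is at most $4\int_{[z_i,z_{i+1}]}(D+\epsilon)$. The last term is at most $\frac94$ times the preceding one. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Choose a compact set $Z$ of positive measure on which $\nu$ is constant, $j\ge c>0$, and $s$ is bounded and bounded away from $0$. By Lemma~\ref{lem:semi}, there is $\sigma_0>0$ such that $\eta(x,t)\ge c/2$ for $x\in Z$ and $s(x)-\sigma_0<t<s(x)$. Then \eqref{eq:opaque} gives
\begin{equation}\label{eq:quad}
s(x)-s(y)\le C|x-y|^2\qquad(x\in Z,\ y\in\R^d).
\end{equation}
This follows first for $y$ near $x$, and then for all $y$ because $s$ is bounded on $Z$.

\medskip
{\bf Step 1.} \emph{The critical temperature.} Let $x_0$ be a density point of $Z$, and move the origin to $(x_0,s(x_0))$. Define
$$
a(r)=\sup_{B_r}s_-+\sup_{Z\cap B_r}|s| .
$$
Since $D(z)=o(|z|)$, Lemma~\ref{lem:chain} and \eqref{eq:quad} give $a(r)=o(r^2)$.

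Consider $\eta(rx,r^2t)$ as $r\to0$. Any subsequential limit in $\{t<0\}$ is a bounded ancient caloric function, hence a constant. Its value at $(0,-1)$ is $j(x_0)$. In $\{t>0\}$, the rescalings of $\eta$ and of $\nu\chi_{\{\eta>0\}}$ tend to zero in $L^1_{loc}$, because $Z$ has density one. The limit equation is $\partial_t[(j(x_0)-\nu(x_0))\chi_{\{t<0\}}]=0$. So $j(x_0)=\nu(x_0)$.

Divide $\eta$ and $\nu$ by the value of $\nu$ on $Z$, and replace $Z$ by a compact set of its density points, of positive measure. Then $j=1$ on $Z$. Put the origin at a density point of this new $Z$. We still have $a(r)=o(r^2)$, and $u(rx,r^2t)\to0$ locally uniformly in $\{t<0\}$.

\medskip
{\bf Step 2.} \emph{Separating the nearby ice.} Fix a small $r$, and rescale $B_r$ parabolically to $B_1$, keeping the notation $u,s,\nu,Z,D$. Put
$$
\delta=a(r)/r^2+e^{-1/r},\qquad\theta=|B_1\setminus Z|+r,\qquad\omega=\theta^{1/(2d+2)} .
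$$
All three tend to $0$ with $r$. Constants below do not depend on $r$. Define
$$
F(x,t)=\int_{B_1\cap\{s<t\}}H_{t-s(y)}(x-y)\,\nu(y)\,dy,\qquad b=u-F .
$$
Then $b$ is caloric in $B_1\times(-1,1)$ and bounded in $L^1$ there. So $b$ and its derivatives are uniformly bounded on $B_{3/4}\times[-\frac12,\frac12]$. Since $b=u$ for $t<-\delta$, Step 1 shows that $b\to0$ uniformly on $B_{3/4}\times[-\delta,\delta]$ as $r\to0$. Since $j=1$ on $Z$,
\begin{equation}\label{eq:match}
\lim_{t\uparrow s(x)}F(x,t)=-b(x,s(x))\qquad(x\in Z\cap B_1).
\end{equation}
With $\varrho$ from Proposition~\ref{prop:remez} and $c_0$ from Lemma~\ref{lem:lower}, put
$$
\varepsilon=\sup_{x\in Z\cap B_\varrho}|b(x,s(x))|,\qquad\Lambda=\min\{\log(c_0/\varepsilon),\,1/\delta\}.
$$
Then $\Lambda\to\infty$ as $r\to0$.

Let $x\in Z\cap B_\varrho$ and $y\in B_\varrho$, and suppose that $\sigma=s(x)-s(y)>0$. Note that $\sigma\le2\delta$. Lemma~\ref{lem:lower} with $G=F$, together with \eqref{eq:match}, gives $\varepsilon\ge c_0e^{-2|x-y|^2/\sigma}$. Thus $s(x)-s(y)\le2|x-y|^2/\Lambda$. By Lemma~\ref{lem:chain},
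\begin{equation}\label{eq:seg}
s(x)-s(y)\le\frac C\Lambda\int_{[x,y]}D\,d\mathcal H^1\qquad(x\in Z\cap B_{\varrho/5},\ y\in B_{\varrho/5}).
\end{equation}

\medskip
{\bf Step 3.} \emph{At most points of $Z$, $b$ is far smaller than $e^{-\Lambda}$.} We use the Marcinkiewicz integral \cite[Chapter I]{Stein},
$$
\mathcal M(x)=\int_{B_\varrho}\frac{D(z)}{|x-z|^{d+1}}\,dz .
$$
By Fubini's theorem, $\int_Z\mathcal M\le C|B_\varrho\setminus Z|\le C\theta$. So, for small $r$, the set
$$
X=\{x\in Z\cap B_{\varrho/10}:\mathcal M(x)\le\sqrt\theta\}
$$
fills at least half of $B_{\varrho/10}$.

Let $x\in X$ and $z\in B_{\varrho/5}$. The ball $B_{D(z)/2}(z)$ contributes at least $c(D(z)/|x-z|)^{d+1}$ to $\mathcal M(x)$. Hence $D(z)\le C\omega|x-z|$. Write $\sigma(y)=(s(x)-s(y))_+$. From \eqref{eq:seg} we get
\begin{equation}\label{eq:good}
\sigma(y)\le\frac{C\omega}\Lambda|x-y|^2\quad(y\in B_{\varrho/5}),\qquad
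\int_{B_{\varrho/5}}\frac{\sigma(y)}{|x-y|^{d+2}}\,dy\le\frac C\Lambda\mathcal M(x)\le C .
\end{equation}
For the second bound, write the line integral as $|x-y|\int_0^1D(x+\lambda(y-x))\,d\lambda$ and change variables for each $\lambda$.

For $0<\tau\le\sigma$ we have $H_\tau(z)\le C\sigma|z|^{-d-2}e^{-|z|^2/8\sigma}$. So, for $t<s(x)$, the points $y\in B_{\varrho/5}$ contribute at most $Ce^{-c\Lambda/\omega}$ to $F(x,t)$. The other points have $|x-y|\ge\varrho/10$ and $\sigma(y)\le2\delta$, and contribute at most $Ce^{-c/\delta}$. By \eqref{eq:match},
\begin{equation}\label{eq:small}
|b(x,s(x))|\le Ce^{-c\Lambda/\omega}+Ce^{-c/\delta}\qquad(x\in X).
\end{equation}

\medskip
{\bf Step 4.} \emph{Improvement of flatness.} Let $n=c'\min\{\Lambda/\omega,1/\delta\}$, with a small constant $c'>0$. Then $n\to\infty$ as $r\to0$, and $\delta\le\omega_0/n$. By \eqref{eq:good}, $s$ is $\omega_0/n$-flat on $X$. By \eqref{eq:small}, $|b(x,s(x))|\le e^{-n}$ on $X$. Proposition~\ref{prop:remez}, applied to a fixed multiple of $b$, gives
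$$
|b|\le Ce^{-\alpha n}\quad\text{on }B_\varrho\times[-\delta,\delta].
$$
In particular $\log(c_0/\varepsilon)\ge\alpha n/2$.

If $\Lambda/\omega\le1/\delta$, then $\Lambda=\log(c_0/\varepsilon)\ge\alpha c'\Lambda/2\omega$, which is false for small $r$. Therefore $n=c'/\delta$, and
\begin{equation}\label{eq:out}
\Lambda\ge c/\delta,\qquad|b(\cdot,0)|\le Ce^{-c/\delta}\quad\text{in }B_\varrho .
\end{equation}
Now use \eqref{eq:seg} for pairs containing the origin, with $D\le C\theta^{1/d}$ in $B_\varrho$. In the original variables, we obtain
$$
a(\varrho r/5)\le C\theta^{1/d}\delta r^2=o(1)\big(a(r)+r^2e^{-1/r}\big).
$$
By iteration, $a(r)=O(r^N)$ for every $N$. This is the first half of \eqref{eq:flat}, since $s$ is bounded below.

It also follows that $\delta=O(r^N)$ for every $N$. By \eqref{eq:out} and interpolation, each $\partial_t^kb(\cdot,0)=\Delta^kb(\cdot,0)$ is $O(r^N)$ in $B_{\varrho/2}$. Taylor's formula in $t$ gives $b(\cdot,-r)=O(r^N)$ there. At this time $b=u$, because $\delta<r$. In the original variables, $|u(x,-r^3)|\le C_Nr^N$ for $|x|\le\varrho r/2$. This gives the second half of \eqref{eq:flat}.
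\end{proof}

\section{Heat balls and the absence of flat points}\label{sec:heat}

For $p,T>0$, consider the heat ball
$$
\mathcal D_{p,T}=\{(x,-\delta):0<\delta<T,\ |x|^2<p\delta\log(T/\delta)\}.
$$
From now on $p\in\{2,6,10,\dots\}$, so that $p/8$ has distance $\frac14$ from the set $\{0,\frac12,1,\dots\}$.

\subsection{A Schwarz lemma}

\begin{lemma}\label{lem:schwarz}
Let $u$ be caloric in $\mathcal D_{p,T}$, with $|u|\le A$. Suppose that the supremum of $|u|$ on the slice at time $-\delta$ is $O(\delta^N)$ as $\delta\to0$, for every $N$. Then, for $(x,-\delta)\in\mathcal D_{p,T}$ with $\delta\ge e^{-3}T$,
$$
|u(x,-\delta)|\le Cp^C\exp\Big(-\frac{p\delta\log(T/\delta)-|x|^2}{8\delta}\Big),\qquad C=C(d,A).
$$
\end{lemma}

\begin{proof}
Put $\xi=x/\sqrt\delta$, $\tau=\log(T/\delta)$ and $U(\xi,\tau)=u(x,-\delta)$. Then $U_\tau=LU$ in $\{|\xi|^2<p\tau\}$, where $L=\Delta-\frac12\xi\cdot\nabla$. The operator $-L$ is self-adjoint in $L^2(e^{-|\xi|^2/4}d\xi)$, with spectrum $\{0,\frac12,1,\dots\}$. We write $\|\cdot\|$ for the norm of this space.

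Let $R=p(1+\tau)$. At any point with $p\tau-|\xi|^2\ge1$, consider the backward parabolic cylinder of radius $cR^{-1/2}$. On it, $p\tau-|\xi|^2$ varies by at most $\frac12$, and the drift times the radius is bounded. So the usual interior estimates hold on this cylinder. In particular $|\nabla U|\le CR^{1/2}$ at such a point.

Let $\zeta=\phi(p\tau-|\xi|^2)$, where $\phi$ is smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. The function $g=(\partial_\tau-L)(\zeta U)$ is supported where $1\le p\tau-|\xi|^2\le2$, and $|g|\le CR$. Therefore
$$
\|g(\tau)\|\le CR^{1+d/4}e^{-p\tau/8}.
$$
Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $-L$ above and below $p/8$. The function $\zeta U$ vanishes near $\tau=0$, and its norm decays faster than any exponential. Hence
$$
\zeta U(\tau)=\int_0^\tau e^{(\tau-\tau')L}\Pi_+g(\tau')\,d\tau'-\int_\tau^\infty e^{(\tau-\tau')L}\Pi_-g(\tau')\,d\tau' .
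$$
In both integrals, the operator has norm at most $e^{-p(\tau-\tau')/8}e^{-|\tau-\tau'|/4}$. So $\|\zeta U(\tau)\|\le Cp^Ce^{-p\tau/8}$ for $\tau\le3$.

Where $p\tau-|\xi|^2\ge3$, the $L^2$--$L^\infty$ estimate on the cylinders above gives $|U|\le Cp^Ce^{-(p\tau-|\xi|^2)/8}$. Elsewhere this follows from $|U|\le A$.
\end{proof}

\subsection{Touching the ice}

\begin{proposition}\label{prop:noflat}
A weak solution of $(St_1)_\nu$ has no flat point.
\end{proposition}

\begin{proof}
Suppose that the origin is flat, and let $-t_0$ be the initial time in the translated coordinates. Let $\kappa\in(0,1]$ be a small constant, depending only on $d$ and $A$, to be fixed in Step 3.

\medskip
{\bf Step 1.} \emph{Choice of the heat ball.} Define
$$
T(p)=\min\big\{\delta e^{|y|^2/p\delta}:0<\delta\le t_0,\ s(y)\le-\delta\big\}.
$$
The minimum is attained at some $(y_p,\delta_p)$, by \eqref{eq:flat} and lower semicontinuity. Testing with a point outside $\overline E$ gives $T(p)\le C/p$. So, for large $p$, the heat ball $\mathcal D_{p,T(p)}$ lies in the liquid region, and Lemma~\ref{lem:schwarz} applies to it.

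Let $\theta_p=|y_p|^2/p\delta_p=\log(T(p)/\delta_p)$. We may decrease $\delta$ in the minimization, so $\theta_p\ge1$. We claim that $\theta_p\le1+\kappa$ for infinitely many $p$. Testing $T(p+4)$ with $(y_p,\delta_p)$ gives
$$
T(p+4)\le T(p)e^{-4\theta_p/(p+4)} .
$$
If the claim fails, then $T(p)\le Cp^{-1-\kappa}$.

On the other hand, let $N>3$ and $\gamma=N/(N-3)$. By \eqref{eq:flat}, each competitor has $|y|^2\ge c\delta^{2/N}$. If $\delta<p^{-\gamma}$, this gives $|y|^2/p\delta\ge c\delta^{-1/N}$, and so $\delta e^{|y|^2/p\delta}\ge c_N$. Hence $T(p)\ge c_Np^{-\gamma}$. For large $N$ the two bounds contradict each other, which proves the claim.

Fix a large $p$ with $\theta=\theta_p\in[1,1+\kappa]$, and rescale so that $\delta_p=1$. The point $y=y_p$ now has $s(y)\le-1$. The slice of the heat ball at time $-\delta$ has radius $\ell(\delta)=\sqrt{p\delta(\theta-\log\delta)}$, and
$$
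\ell(1)=|y|,\qquad V:=\ell'(1)\in[0,\kappa\sqrt p/2],\qquad|\ell''|\le C\sqrt p\ \text{ on }[\tfrac12,\tfrac32].
$$
By Lemma~\ref{lem:schwarz} and $|u|\le A$, there are $C_3,c_3>0$, depending only on $d$ and $A$, such that
\begin{equation}\label{eq:decay}
|u(x,-\delta)|\le p^{C_3}e^{-c_3\sqrt p\,(\ell(\delta)-|x|)_+}\qquad(x\in\R^d,\ \tfrac12\le\delta\le\tfrac32).
\end{equation}

\medskip
{\bf Step 2.} \emph{The speed $V$ is not too small.} Let $h=2(C_3+1)\log p/(c_3\sqrt p)$, $\sigma=4C_0h^2$ and $x=(1-h/|y|)y$. Suppose that $V\sigma\le h/4$. For large $p$ and $1-\sigma\le\delta\le1$, we then have
$$
\ell(\delta)-|x|\ge h-V\sigma-C\sqrt p\,\sigma^2\ge h/2 .
$$
By \eqref{eq:decay}, $\eta(x,t)\ge\frac12$ for $-1<t<-1+\sigma$. Now \eqref{eq:opaque} gives $\sigma/2\le C_0h^2$, which is false. Therefore
\begin{equation}\label{eq:speed}
V\ge c\sqrt p/\log p .
\end{equation}

\medskip
{\bf Step 3.} \emph{The frozen point is felt too strongly.} Now let $\sigma=V^{-2}\log p$. By \eqref{eq:speed}, $\sqrt p\,\sigma\to0$ and $V\to\infty$ as $p\to\infty$. Fix $\Gamma$ with $(\Gamma-1)/32\ge C_3+9$. Fix $\kappa$ with $c_3/\kappa\ge C_3+9$ and $\kappa\le16c_3$. Put
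$$
t_*=-1-\Gamma\sigma,\qquad\ell_*=\ell(1+\Gamma\sigma),\qquad\beta=V/8 .
$$
Then $\beta\le c_3\sqrt p$, and $\ell_*\ge|y|+V\Gamma\sigma/2$ for large $p$. For $t\ge t_*$, define
$$
\Psi(\cdot,t)=p^{C_3}P_{t-t_*}\big[e^{\beta(|\cdot|-\ell_*)}\big].
$$
By \eqref{eq:decay}, $u+\Psi\ge0$ at time $t_*$. By \eqref{eq:super}, $G=u+\Psi$ is nonnegative for $t\ge t_*$, and it satisfies the hypotheses of Lemma~\ref{lem:lower} with $t_1=-1$. At the point
$$
x=(1-2V\sigma/|y|)\,y,\qquad t=-1+\sigma,
$$
that lemma gives
\begin{equation}\label{eq:below}
u(x,t)+\Psi(x,t)\ge c_0e^{-8V^2\sigma}=c_0p^{-8}.
\end{equation}

We now bound both terms from above. For large $p$, $\ell(1-\sigma)-|x|\ge V\sigma/2$. Since $V\le\kappa\sqrt p/2$, \eqref{eq:decay} gives
$$
|u(x,t)|\le p^{C_3-c_3/\kappa}\le p^{-9}.
$$
From $\beta|z|\le2\beta^2\tau+|z|^2/8\tau$ we get $P_\tau[e^{\beta|\cdot|}](x)\le2^{d/2}e^{\beta|x|+2\beta^2\tau}$. Hence
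$$
\Psi(x,t)\le2^{d/2}p^{C_3}\exp\Big(-\frac{\Gamma V^2\sigma}{16}+\frac{(\Gamma+1)V^2\sigma}{32}\Big)\le2^{d/2}p^{-9}.
$$
For large $p$, these two bounds contradict \eqref{eq:below}.
\end{proof}

\section{Absence of jumps}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Propositions~\ref{prop:flat} and \ref{prop:noflat} show that $j=0$ a.e.\ on $\{0<s<\infty\}$. This is (a).

Let $0<t_1<t_2$. For a.e.\ $x$, the function $t\mapsto\eta(x,t)$ is smooth before $s(x)$, zero afterwards, and continuous at $s(x)$ by (a). By Lemma~\ref{lem:semi}, its derivative is at most $C$ on $(t_1,t_2)$. It is therefore absolutely continuous on $[t_1,t_2]$, with
$$
\int_{t_1}^{t_2}|\eta_t(x,t)|\,dt\le A+2C(t_2-t_1).
$$
Integrating in $x$ gives (b).

Finally, test $\eta_t-\Delta\eta=-\rho$ with $\phi(t)\zeta(x)$, where $\phi\in C_c^\infty(0,\infty)$ and $\zeta\in C_c^\infty(\R^d)$ equals one near $\overline E$. We get
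$$
\int_{\{0<s<\infty\}}\phi(s(x))\,\nu(x)\,dx=-\int_0^\infty\phi(t)\Big(\int\eta_t(x,t)\,dx\Big)dt .
$$
So the image of $\nu\,dx$ under $s$ has a density on $(0,\infty)$, which is (c). For $\nu\equiv1$, the last assertion of the theorem follows from $|\{s>t\}|=|E|-|\{0<s\le t\}|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEWZ} J. Apraiz, L. Escauriaza, G. Wang and C. Zhang, Observability inequalities and measurable sets, \emph{J. Eur. Math. Soc.} 16 (2014), 2433--2475.

\bibitem{CKK} S. Choi, I. C. Kim and Y.-H. Kim, Existence for the supercooled Stefan problem in general dimensions, arXiv:2402.17154.

\bibitem{CKM} R. Chu, I. Kim and S. Munoz, The supercooled Stefan problem: fractal freezing and the fine structure of maximal solutions, arXiv:2512.10138.

\bibitem{DNS} F. Delarue, S. Nadtochiy and M. Shkolnikov, Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness, \emph{Probab. Math. Phys.} 3 (2022), 171--213.

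\bibitem{DF} E. DiBenedetto and A. Friedman, The ill-posed Hele-Shaw model and the Stefan problem for supercooled water, \emph{Trans. Amer. Math. Soc.} 282 (1984), 183--204.

\bibitem{EKM} M. Engelstein, I. Kim and S. Munoz, Regularity of the free boundary for the supercooled Stefan problem in arbitrary dimensions, arXiv:2512.10136.

\bibitem{EF} L. Escauriaza and F. J. Fern\'andez, Unique continuation for parabolic operators, \emph{Ark. Mat.} 41 (2003), 35--60.

\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, The singular set in the Stefan problem, arXiv:2103.13379.

\bibitem{Fr} A. Friedman, \emph{Variational Principles and Free-Boundary Problems}, Wiley, 1982.

\bibitem{GaSj} S. J. Gardiner and T. Sj\"odin, Partial balayage and the exterior inverse problem of potential theory, in \emph{Potential Theory and Stochastics in Albac}, Theta, 2009, 111--123.

\bibitem{GuSa} B. Gustafsson and M. Sakai, Properties of some balayage operators, with applications to quadrature domains and moving boundary problems, \emph{Nonlinear Anal.} 22 (1994), 1221--1245.

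\bibitem{KK} I. C. Kim and Y.-H. Kim, The Stefan problem and free targets of optimal Brownian martingale transport, arXiv:2110.03831.

\bibitem{LM} A. Logunov and E. Malinnikova, Quantitative propagation of smallness for solutions of elliptic equations, arXiv:1711.10076.

\bibitem{Mun} S. Munoz, Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem, arXiv:2506.18741.

\bibitem{Poon} C.-C. Poon, Unique continuation for parabolic equations, \emph{Comm. Partial Differential Equations} 21 (1996), 521--539.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{WZ} M. Wang and C. Zhang, Observability from measurable sets for heat equations with bounded space-time potentials, arXiv:2611.16811.

\end{thebibliography}

\end{document}
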